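\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\eu}{\mathbf e_u}
\newcommand{\ev}{\mathbf e_v}

\begin{document}
\title{\bf Formation of a free phase boundary in self-gravitating
two-phase fluids without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
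\maketitle

\noindent{\bf Abstract:} We consider the Einstein--Euler equations for
Christodoulou's two-phase model of stellar collapse, in which matter is dust
below a critical density and a stiff fluid above it. The critical level set of
the density separates the phases only as long as it is spacelike. Christodoulou
proved in spherical symmetry that a shock takes over where this set becomes
null. We solve this formation problem without symmetry, for analytic dust
solutions with arbitrary vorticity. Near every nondegenerate null point we
construct a weak solution with a $C^{1,1}$ metric and a timelike phase boundary,
on which all the jump conditions and the entropy inequality hold. The solution
is unique in a class of piecewise convergent expansions, and we compute its
leading terms.

\section{Introduction}

We study the Einstein--Euler equations in $3+1$ dimensions,
\begin{equation}\label{EE}
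\Ein(g)=T,\qquad \dv T=0,\qquad T=(\rho+p)\,U\otimes U+p\,g,\qquad g(U,U)=-1,
\end{equation}
with the equation of state
\begin{equation}\label{eos}
p=0\quad\text{if }\rho\le1,\qquad\qquad p=\rho-1\quad\text{if }\rho\ge1 .
\end{equation}
Christodoulou \cite{C1} introduced \eqref{eos} as a model for the collapse of a
stellar core. In the \emph{soft phase} $\rho<1$ the matter is dust. In the
\emph{hard phase} $\rho>1$, which stands for nuclear matter, sound travels at
the speed of light.

A collapse that starts in the soft phase is described by a dust solution until
the density reaches $1$. The spacelike part of the level set $\{\rho=1\}$ then
carries Cauchy data for the hard phase. This procedure stops at the \emph{null
points}, where the level set turns timelike. The timelike part lies in the
causal future of matter that is already hard, so it cannot be the phase
boundary. It must be replaced by a shock, whose position has to be found
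together with the fluid and the metric on both sides. This is the model's
version of the shock launched by the bounce of the core.

In spherical symmetry the theory is well developed. The null points were
identified in \cite{C1}, where the hard phase was shown to behave near them as
at a branch point. The continuation and termination of a phase boundary were
treated in \cite{C2}, and its formation in the transition from soft to hard in
\cite{C3}. Christodoulou and Lisibach \cite{CL1} later treated the transition
from hard to soft. Without symmetry, local well-posedness is known for a body in
the hard phase surrounded by vacuum \cite{MSW,MS}. As far as we know, the
formation of a boundary between the two phases has been proved only in spherical
symmetry.

Our purpose is to remove the symmetry assumption in the transition from soft to
hard. Let $(g^\circ,U^\circ,\rho^\circ)$ be a real analytic solution of
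\eqref{EE} with $p\equiv0$, defined near a point $o$, and put
$\ell=-\nabla\rho^\circ$. We assume:

\medskip
{\bf (A1)} At $o$ we have $\rho^\circ=1$ and $U^\circ\rho^\circ>0$.

{\bf (A2)} At $o$ the vector $\ell$ is null and $\nabla^2\rho^\circ(\ell,\ell)<0$.
\medskip

The inequality $\nabla^2\rho^\circ(\ell,\ell)\le0$ holds at every null point
whose causal past is free of hard matter, because $\rho^\circ\le1$ along the
past null geodesic tangent to $\ell$. So (A2) excludes only the degenerate case.
Nothing is assumed about the vorticity of the dust or the size of the
gravitational field.

The main result, Theorem~\ref{main}, continues the dust solution to a full
neighborhood of $o$ as a weak solution of \eqref{EE}--\eqref{eos} with bounded
curvature. The continuation contains an analytic timelike shock issuing from the
surface of null points. Its structure is described in Theorems~\ref{asym}
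and~\ref{weak}. In double null coordinates in which the critical level set is
$u=kv^2+O(v^3)$, the shock is
\[
u=\tfrac14\,kv^2+O(v^3),\qquad v>0 .
\]
The leading terms involve no angular derivatives, and so they have the same form
as in spherical symmetry. At higher order the shock produces vorticity, which
the construction takes fully into account. The result has three limitations.
Unlike the symmetric theory, it needs analytic data. Uniqueness is proved only
in the class of Definition~\ref{reg}. The transition from hard to soft is not
treated.

The problem is related to shock development in gas dynamics. We refer to
\cite{Yin,CL2,BDSV} for symmetric flows, and to \cite{C5} for the restricted
problem without symmetry, in which the jumps of entropy and vorticity are
neglected. For the formation of thin shells in spherically symmetric
self-gravitating dust, see \cite{Smith}. Several of our tools have precedents. The square root that uniformizes
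a Cauchy problem at a characteristic point goes back to Leray \cite{GKL}.
Convergent expansions in adjacent wedges were used by Harabetian \cite{H} for the
generalized Riemann problem. Recovering some of the Einstein equations from the
Bianchi identity is the classical scheme for null coordinates \cite{Sachs}.
Bressan, Chen and Huang \cite{BCH} and Chen, El-Katri and Huang \cite{CEH}
construct a newly formed singular surface in a pressureless gas by writing its
equations in Briot--Bouquet form. The singular term then fixes the initial
values, and the signs of the exponents give an analytic solution. We use that
technique for the equation of the shock. Here, however, the states on both sides
are unknown and depend on the shock. In addition, vorticity leads us to treat one
thin wedge with series that are only $C^1$ in an angular variable. A
cancellation in Jacobians (Lemma~\ref{jac}) prevents a loss of derivatives there.

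Section~2 sets up the equations and the jump conditions. In Section~3 we find
the leading terms of any regular solution and show that it satisfies all of
\eqref{EE}--\eqref{eos}. Section~4 proves existence and uniqueness. The linear
estimates are proved in the Appendix.

\section{Equations for the two phases and their boundary}

\subsection{Double null coordinates}

Let $S=\{\rho^\circ=1,\ g^\circ(\ell,\ell)=0\}$. At $o$ we have
$\ell\rho^\circ=0$ and
$\ell\,g^\circ(\ell,\ell)=-2\nabla^2\rho^\circ(\ell,\ell)>0$. Hence $S$ is an
analytic surface near $o$. Its tangent planes lie in $\ell^\perp$ and do not
contain $\ell$, so $S$ is spacelike with null normal $\ell$.

Choose analytic double null coordinates $(u,v,y^1,y^2)$ centered at $o$ (see
\cite[Chapter 1]{C4}) such that $S=\{u=v=0\}$, the functions $u,v$ increase to
the future, and $\ell$ is tangent to $\{u=0\}$ along $S$. Then $g^\circ$ has the
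form
\begin{equation}\label{gauge}
g=-2N\,du\,dv+\gamma_{AB}(dy^A-\beta^Adv)(dy^B-\beta^Bdv),\qquad A,B\in\{1,2\},
\end{equation}
and we look for the continuation in the same form. With
$L=\partial_v+\beta^A\partial_A$,
\[
g^{-1}=-N^{-1}(\partial_u\otimes L+L\otimes\partial_u)
+\gamma^{AB}\partial_A\otimes\partial_B .
\]
We write $\sigma=\sqrt{|u|}+|v|$, and $s=\sqrt u$ when $u\ge0$. By (A1)--(A2),
\begin{equation}\label{rho0}
\rho^\circ-1=\lambda(y)\bigl(u-k(y)v^2\bigr)+O(\sigma^3),\qquad \lambda>0,\quad k>0 .
\end{equation}
Define three more positive functions on $S$:
\begin{equation}\label{kappa}
\alpha=U^\circ(u),\qquad \bar\alpha=U^\circ(v),\qquad
\kappa=\tfrac12\lambda\alpha N^\circ .
\end{equation}
The spacelike part of the critical level set is
$\Gamma_0=\{v=-s\,e(s,y),\ s>0\}$, with $e$ analytic and $e(0,y)=k^{-1/2}$. The
dust solution is kept in
\[
\Omega_0=\{u<0\}\cup\{u\ge0,\ v<-s\,e(s,y)\},
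\]
where $\rho^\circ<1$.

\subsection{The reduced systems}

We describe the fluid by the one-form $V=\sqrt{\rho+p}\,U$, so that
$T=V\otimes V+pg$. Writing $|V|^2=g^{-1}(V,V)$, we have
\[
\rho=-|V|^2\ \text{ in the soft phase},\qquad
p=-\tfrac12(1+|V|^2)\ \text{ in the hard phase}.
\]
Indices are raised with $g$. Let $G=(N,\beta,\gamma)$ and
$E=\Ric-T+\frac12(\operatorname{tr}T)g$. Of the Einstein equations $E=0$ we
impose
\begin{equation}\label{six}
E(\partial_A,\partial_B)=0,\qquad E(\partial_u,L)=0,\qquad E(L,\partial_A)=0 .
\end{equation}
Modulo terms that contain none of $\partial_u^2G$, $\partial_u\partial_vG$,
$\partial_v^2G$, the coordinate formula for the Ricci tensor gives
\begin{gather*}
-2\Ric(\partial_A,\partial_B)\equiv-2N^{-1}\partial_u\partial_v\gamma_{AB},\qquad
-2\Ric(L,\partial_A)\equiv N^{-1}\gamma_{AB}\,\partial_u\partial_v\beta^B,\\
-2\Ric(\partial_u,L)\equiv 2N^{-1}\partial_u\partial_vN
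+\gamma^{AB}\partial_u\partial_v\gamma_{AB}.
\end{gather*}
Thus \eqref{six} can be solved for $\partial_u\partial_vG$. Put
\[
W=(G,R,P,Q,V),\qquad R=\partial_yG,\quad P=\partial_uG,\quad Q=\partial_vG .
\]
We use the letter $K$ for any expression $K_0(W)+K^A(W)\partial_AW$ with analytic
coefficients, and $c^A$, $C$ for analytic functions of $W$. Their meaning may
change from line to line. Equations \eqref{six} become
\begin{equation}\label{met}
\partial_vG=Q,\qquad \partial_vR=\partial_yQ,\qquad
\partial_vP=F,\qquad \partial_uQ=F .
\end{equation}
Here $F$ is of type $K$ and contains no derivatives of $V$. There is one $F$ for
each phase, and the two agree when $|V|^2=-1$.

In the hard phase $\dv T=(\dv V)V+i_VdV$, and the two terms are orthogonal. So
the fluid equations are $i_VdV=0$ and $\dv V=0$. The $u$-component of $i_VdV$ is
a combination of the other three, because $V^\mu(i_VdV)_\mu=0$ and $V^u>0$. The
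$A$-components have the form
\begin{equation}\label{hA}
V^u\partial_uV_A+V^v\partial_vV_A=K .
\end{equation}
The $v$-component and the divergence equation are
\[
V^u(\partial_uV_v-\partial_vV_u)=V^A(\partial_vV_A-\partial_AV_v),\qquad
\partial_uV_v+\partial_vV_u+\beta^A\partial_uV_A=K .
\]
Given \eqref{hA}, and since $V^u,V^v>0$, these two are equivalent to
\begin{equation}\label{huv}
\partial_vV_u=c^A\partial_vV_A+K,\qquad\qquad \partial_uV_v=c^A\partial_uV_A+K .
\end{equation}
We call \eqref{met}--\eqref{huv} the \emph{hard system}.

In the soft phase $\nabla_VV+(\dv V)V=0$. The matrix multiplying $\partial_uV$
has eigenvalues $V^u$ and $2V^u$, so this equation reads
\begin{equation}\label{soft}
\partial_uV=C\,\partial_vV+K .
\end{equation}
We call \eqref{met}, \eqref{soft} the \emph{soft system}. Differentiating
$\rho=-|V|^2$ and using \eqref{soft} and $\partial_uG=P$, we also obtain an
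analytic function $\mathcal R$ with
\begin{equation}\label{rhoeq}
\partial_u\rho=\mathcal R(W,\partial_vV,\partial_yW).
\end{equation}

Split $W=(X,Y)$ as follows:
\[
\text{hard: }X=(G,R,P,V_u),\ \ Y=(Q,V_v,V_A);\qquad
\text{soft: }X=(G,R,P),\ \ Y=(Q,V).
\]
Both systems can then be written as
\begin{equation}\label{sys}
\partial_vX=\F(W,\partial_vY,\partial_yW),\qquad
\partial_uY=\G(W,\partial_vY,\partial_yW),
\end{equation}
with $\F,\G$ analytic and affine in the derivatives. In the hard system the only
components of $\partial_vY$ that occur are the $\partial_vV_A$. In the soft
system $\F$ does not contain $\partial_vY$.

Let $W^\circ$ be the state built from $g^\circ$, with $V=\sqrt{\rho^\circ}\,U^\circ$
in soft regions and $V=U^\circ$ in hard regions. The soft $W^\circ$ solves the
soft system. Let $\eu,\ev$ be the unit vectors of the components $V_u,V_v$. The
hard $W^\circ$ satisfies
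\begin{equation}\label{defect}
\F^\circ-\partial_vX^\circ=-\kappa\,\eu,\qquad
\G^\circ-\partial_uY^\circ=-\kappa\,\ev\qquad\text{on }S,
\end{equation}
where $\F^\circ,\G^\circ$ are evaluated at $W^\circ$. To see this, note that on
$S$ equations \eqref{met} hold, $i_{U^\circ}dU^\circ=0$, and
$\dv U^\circ=-\lambda\alpha$. Subtracting $\kappa$ from both $\partial_vV_u$ and
$\partial_uV_v$ leaves $dV$ and the arguments of $\F,\G$ unchanged, and it adds
$2\kappa/N^\circ=\lambda\alpha$ to the divergence.

\subsection{Jump conditions and regular solutions}

Suppose that dust $(\rho,U)$ meets hard fluid $V$ along a hypersurface with
conormal $\nu$. Conservation of energy and momentum means
\begin{equation}\label{RH}
V(\nu)\,V+p\,\nu=\rho\,U(\nu)\,U,\qquad\text{where }V(\nu)=V^\mu\nu_\mu .
\end{equation}

\begin{lemma}\label{jump}
Let $(g,\rho,U,V,\nu)$ be close to the value of
$(g^\circ,1,U^\circ,U^\circ,du)$ at $o$, with $|U|^2=-1$, and set
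\begin{equation}\label{mmu}
m=\Bigl(1-\frac{p(1-\rho)}{p+\rho}\Bigr)^{1/2},\qquad \mu=\frac{m\,p}{\rho\,U(\nu)} .
\end{equation}
Then \eqref{RH} is equivalent to the four equations
\begin{gather}
p(1+p)\,|\nu|^2=\rho(1-\rho)\,U(\nu)^2,\label{RH1}\\
V_v=mU_v-\mu\nu_v,\qquad V_A=mU_A-\mu\nu_A .\label{RH2}
\end{gather}
When they hold, $V=mU-\mu\nu$ and $V(\nu)=\rho\,U(\nu)/m$.
\end{lemma}

\begin{proof}
Write \eqref{RH} as $V(\nu)V=\rho U(\nu)U-p\nu$. Contracting with $\nu$, and
taking the square, we get
\[
V(\nu)^2=\rho U(\nu)^2-p|\nu|^2,\qquad
(1+2p)V(\nu)^2=\rho(\rho+2p)U(\nu)^2-p^2|\nu|^2 .
\]
Eliminating $V(\nu)$ gives \eqref{RH1}. The first identity then gives
$V(\nu)=\rho U(\nu)/m$, and hence $V=mU-\mu\nu$.

Conversely, let $\widetilde V=mU-\mu\nu$. From \eqref{RH1} and
$m^2=\rho(1+p)/(p+\rho)$ one finds $\widetilde V(\nu)=\rho U(\nu)/m$ and
$|\widetilde V|^2=-1-2p=|V|^2$. Thus $\widetilde V$ satisfies \eqref{RH}. By
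\eqref{RH2}, $V=\widetilde V+t\,du$ for some $t$. Since $du$ is null,
$0=|V|^2-|\widetilde V|^2=2t\widetilde V^u$, so $t=0$.
\end{proof}

Five hypersurfaces issue from $S$. In order, they are the spacelike phase
boundary $\Gamma_0$, the null hypersurface $\Gamma_1=\{v=0,\ u>0\}$, the union
$\Gamma_2$ of the flow lines from $S$, the shock $\Gamma_3$, and the null
hypersurface $\Gamma_4=\{u=0,\ v>0\}$. Both $\Gamma_2$ and $\Gamma_3$ are
unknown. For $j=1,\dots,4$, let $\Omega_j$ be the wedge between $\Gamma_{j-1}$
and $\Gamma_j$.

\begin{definition}\label{reg}
A \emph{regular solution} near $o$ consists of such hypersurfaces and a function
$W=(G,\partial_yG,\partial_uG,\partial_vG,V)$ with the following properties.
\begin{itemize}
\item[(R1)] $W=W^\circ$ in $\Omega_0$. It solves the hard system in
$\Omega_1,\Omega_2,\Omega_3$ and the soft system in $\Omega_4$. It is continuous
except for a jump of $V$ across $\Gamma_3$, where \eqref{RH} holds.
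\item[(R2)] $\Gamma_3=\{u=\psi(v,y),\ v>0\}$, where $\psi=\psi_2(y)v^2+O(v^3)$ is
analytic and $\psi_2>0$.
\item[(R3)] In each of $\Omega_1,\Omega_3,\Omega_4$, $W$ is a convergent power
series in $(s,v,y)$.
\item[(R4)] $\Omega_2$ is swept out by the flow lines leaving $\Gamma_1$. If $q$
is the value of $u$ at which a flow line leaves, then $(q,v,y)$ with $q,v\ge0$
are coordinates on $\overline\Omega_2$. The functions $W$ and $u$ are convergent
power series in $(\sqrt{q+v},y)$ with coefficients in $C^1([0,1])$, evaluated at
$v/(q+v)$.
\end{itemize}
\end{definition}

This class is unchanged by analytic changes of $y$ and by multiplying $u$ and
$v$ by positive constants.

\begin{remark}
Assumptions (A1)--(A2) are easy to realize. The Lema\^\i tre--Tolman solution
with area radius $x(\tau(x)-t)^{2/3}$ has density
$\frac43(\tau-t)^{-1}(\tau-t+\frac23x\tau')^{-1}$. At a point with $x>0$,
$t<\tau$, $\tau'>0$ and density $1$, condition (A1) holds. One can choose
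$\tau''$ to make $\ell$ null, and then $\tau'''$ to obtain the inequality in
(A2). Every sufficiently close dust solution, symmetric or not, satisfies
(A1)--(A2) at a nearby point.
\end{remark}

\section{Structure of solutions near a null point}

\begin{theorem}\label{asym}
For every regular solution, $\psi=\frac14kv^2+O(v^3)$. In
$\Omega_1\cup\Omega_2\cup\Omega_3$,
\begin{gather}
X-X^\circ=-\kappa\bigl(v+\sqrt{u/k}\,\bigr)\eu+O(\sigma^2),\qquad
Y-Y^\circ=\kappa\,(kv^2-u)\,\ev+O(\sigma^3),\label{as1}\\
p=\alpha\kappa\bigl(v+\sqrt{u/k}\,\bigr)+O(\sigma^2).\label{asp}
\end{gather}
In $\Omega_2$ we have $u=q+(\alpha/\bar\alpha)v+O(\sigma^3)$. In $\Omega_4$,
\begin{equation}\label{as4}
X-X^\circ=O(\sigma^2),\qquad Y-Y^\circ=O(\sigma^3),\qquad \rho-\rho^\circ=O(\sigma^3).
\end{equation}
\end{theorem}

\begin{proof}
Write $\widehat W=W-W^\circ$. By \eqref{sys} and \eqref{defect},
\begin{equation}\label{diff}
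\partial_v\widehat X=-\kappa\eu+O(\mathcal E),\qquad
\partial_u\widehat Y=-\kappa\ev+O(\mathcal E),\qquad
\mathcal E=\sigma+|\widehat W|+|\partial_y\widehat W|+|\partial_v\widehat Y| .
\end{equation}
In the hard regions we keep only the components $\partial_v\widehat V_A$ in the
last term. In $\Omega_4$ the terms with $\kappa$ are absent.

{\bf 1.} In $\Omega_1,\Omega_3,\Omega_4$ the series $\widehat W$ vanishes at
$s=v=0$, so $\widehat W$ and $\partial_y\widehat W$ are $O(\sigma)$. Since
$\partial_s\widehat Y=2s\,\partial_u\widehat Y=O(s)$, the part of $\widehat Y$
that is linear in $(s,v)$ is a multiple of $v$. It vanishes if
$\widehat Y=O(\sigma^2)$ on $\Gamma_0$, $\Gamma_3$ or $\Gamma_4$ respectively, and
then $\mathcal E=O(\sigma)$.

This applies to $\Omega_1$ and $\Omega_4$, because $\widehat W=0$ on $\Gamma_0$
and $\Gamma_4$. Integrating \eqref{diff} from $\Gamma_0$ gives \eqref{as1} in
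$\Omega_1$. Integrating \eqref{diff} and \eqref{rhoeq} in $u$ from $\Gamma_4$
gives the last two estimates in \eqref{as4}.

{\bf 2.} Along the flow lines in $\Omega_2$ we have $du/dv=V^u/V^v$. This gives
the stated expansion of $u$, and shows that $\sigma$ is comparable to
$\sqrt{q+v}$. A series as in (R4) that is $O(\sigma^n)$ has $y$-derivatives
$O(\sigma^n)$ and $(q,v)$-derivatives $O(\sigma^{n-2})$. Hence $\widehat W$ and
its $y$-derivatives at fixed $(u,v)$ are $O(\sigma)$.

By \eqref{hA}, which $W^\circ$ also satisfies, the derivative of $\widehat V_A$
along the flow lines is $O(\sigma)$. Therefore $\widehat V_A=O(\sigma^3)$ and
$\mathcal E=O(\sigma)$ in $\Omega_2$. Integrating in $v$ from $\Gamma_1$ gives the
first formula of \eqref{as1} in $\Omega_2$.

{\bf 3.} On $\Gamma_3$ take $\nu=du-d\psi$. There $p=O(\sigma)$,
$1-\rho=O(\sigma^2)$ and $U=U^\circ+O(\sigma^3)$ as one-forms. Lemma~\ref{jump}
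and the continuity of $Q$ give
\begin{equation}\label{Ysh}
\widehat Y=\alpha^{-1}p\,\partial_v\psi\;\ev+O(\sigma^3)\qquad\text{on }\Gamma_3 .
\end{equation}
By Step 1, $\mathcal E=O(\sigma)$ in $\Omega_3$. Integrating from $\Gamma_2$
gives the first formula of \eqref{as1} in $\Omega_3$. Now \eqref{asp} follows
from $p=-\frac12(1+|V|^2)$.

{\bf 4.} Let $\theta=\sqrt{\psi_2/k}$. On $\Gamma_3$, to leading order,
\[
p\simeq\alpha\kappa(1+\theta)v,\qquad |\nu|^2\simeq 4k\theta^2v/N^\circ,\qquad
1-\rho\simeq\lambda k(1-\theta^2)v^2,\qquad U(\nu)\simeq\alpha .
\]
By \eqref{kappa}, equation \eqref{RH1} forces $2\theta^2(1+\theta)=1-\theta^2$.
The only positive root is $\theta=\frac12$. Then \eqref{Ysh} reads
$\widehat Y=\frac34\kappa kv^2\ev+O(\sigma^3)$. Integrating in $u$ from
$\Gamma_3$ gives the second formula of \eqref{as1} in $\Omega_3$ and $\Omega_2$.
Integrating in $v$ from $\Gamma_3$ gives the first estimate in \eqref{as4}.
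\end{proof}

We recall the thermodynamics of the model \cite{C1}. The particle current is
$\rho U/\mathfrak m$ in the soft phase and $V/\mathfrak m$ in the hard phase,
where $\mathfrak m$ is an increasing function of the entropy per particle.
Conservation of particles says that $\mathfrak m$ is constant along flow lines
away from the shock, and it determines the jump of $\mathfrak m$. The entropy
condition requires $\mathfrak m$ to increase across the shock.

\begin{theorem}\label{weak}
Near $o$, a regular solution has $g\in C^{1,1}$ and satisfies
\eqref{EE}--\eqref{eos} in the sense of distributions. It has $\rho>1$ in
$\Omega_1,\Omega_2,\Omega_3$ and $\rho<1$ in $\Omega_0,\Omega_4$. The shock is
timelike, the fluid crosses it from the soft to the hard phase, and
\begin{equation}\label{ent}
\mathfrak m_{\rm hard}/\mathfrak m_{\rm soft}
=1+\tfrac9{16}\,\alpha\kappa\lambda k\,v^3+O(v^4)>1 .
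\end{equation}
\end{theorem}

\begin{proof}
{\bf 1.} By \eqref{asp}, $p>0$ in $\Omega_2\cup\Omega_3$. In $\Omega_1$, $p$ is
analytic in $(s,v,y)$, vanishes on $\Gamma_0$ and has $\partial_vp>0$. So $p>0$
there too. In $\Omega_4$ we have $\rho<1$, by \eqref{rho0}, \eqref{as4} and
$u<\psi$.

On $\Gamma_3$ we have $|\nu|^2>0$ and $U(\nu)>0$. By Lemma~\ref{jump}, the ratio
in \eqref{ent} equals $V(\nu)/(\rho U(\nu))=1/m$. Inserting
$p\simeq\frac32\alpha\kappa v$ and $1-\rho\simeq\frac34\lambda kv^2$ in
\eqref{mmu} gives \eqref{ent}.

{\bf 2.} The first derivatives of $G$ are continuous. In each wedge
$\partial_yW$ and $F$ are bounded, so only $\partial_vQ$ and $\partial_uP$ need
to be estimated. Theorem~\ref{asym} and (R3)--(R4) bound $\partial_vQ$
everywhere. They also bound $\partial_uP$ in $\Omega_1,\Omega_2,\Omega_3$, where
$s$ is comparable to $\sigma$.

For $\Omega_4$ we use the following fact, which follows by considering the lowest
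power of $t$ in $f$:
\begin{equation}\label{uniq}
f(0,y)=0,\quad \partial_tf=M_0f+M^A\partial_Af,\quad
f,M_0,M^A\text{ analytic in }(t,y)\quad\Longrightarrow\quad f\equiv0 .
\end{equation}
On $\Gamma_4$ we have $\partial_sY=0$. Differentiating $\partial_vX=\F$ in $s$
shows that $f=\partial_sX|_{s=0}$ solves such a system with $t=v$. It vanishes at
$v=0$ by \eqref{as4}. Hence $\partial_uP=\partial_sP/(2s)$ is bounded in
$\Omega_4$, and $g\in C^{1,1}$.

{\bf 3.} The tensor $T$ is bounded and divergence free in each $\Omega_j$. Its
normal component is continuous across each $\Gamma_j$, and $S$ has codimension
two. So $\dv T=0$ in distributions. The contracted Bianchi identity holds for
$C^{1,1}$ metrics, by mollification. By \eqref{six}, $E$ is trace free, so
$E=\Ein(g)-T$ and $\dv E=0$. Again by \eqref{six}, with indices raised,
\[
E=E_1\,L\otimes L+E_2\,\partial_u\otimes\partial_u+L\otimes Z+Z\otimes L,
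\qquad Z=Z^A\partial_A,
\]
with bounded coefficients that vanish in $\Omega_0$.

The fields $L=-N\nabla u$ and $\partial_u=-N\nabla v$ satisfy
$\nabla_LL\parallel L$ and $\nabla_{\partial_u}\partial_u\parallel\partial_u$.
In the frame $(\partial_u,L,\partial_A)$, the $\partial_A$-components of
$\dv E=0$ therefore read $L(Z^A)=M^A_BZ^B$, with $M$ bounded. The field $L$ is
Lipschitz, and near $o$ its integral curves come from $\Omega_0$. Hence $Z=0$.
The other two components are then homogeneous linear transport equations, for
$E_1$ along $L$ and for $E_2$ along $\partial_u$. They give $E_1=E_2=0$ in the
same way.
\end{proof}

\begin{remark}
The pull-backs to $\Gamma_3$ satisfy $V=mU$, and so $dV=dm\wedge U+m\,dU$. If the
dust is irrotational, the $(v,A)$-component of this pull-back is
$-\frac{27}{16}\alpha\kappa\lambda k\,U^\circ_A\,v^2+O(v^3)$. Thus the shock
creates vorticity whenever the dust is not orthogonal to $S$. Without symmetry
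the hard phase cannot in general be described by a scalar field.
\end{remark}

\section{Local construction of the phase boundary}

\begin{theorem}\label{main}
Let an analytic solution of the Einstein--dust equations satisfy {\bf (A1)--(A2)}
at $o$. Then a regular solution exists near $o$, and any two regular solutions
coincide near $o$.

In particular, the dust solution in $\Omega_0$ extends to a weak solution of
\eqref{EE}--\eqref{eos} in a full neighborhood of $o$, with $g\in C^{1,1}$. The
spacelike phase boundary $\Gamma_0$ is continued by an analytic timelike shock
that satisfies the entropy condition.
\end{theorem}

We fix the wedges by a change of variables, rescale, and apply the implicit
function theorem at the leading terms of Theorem~\ref{asym}. After multiplying
$u$ and $v$ by constants, we may assume that $k(0)=1$ and
$\alpha(0)=\bar\alpha(0)$. Write $\alpha_0,\kappa_0,\lambda_0,N_0$ for the values
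at $o$.

\subsection{Spaces of power series}

From now on $z=(z^1,z^2)$ is a rescaled copy of $y$, and
$\partial_A=\partial/\partial z^A$. The symbol $\partial_y$ still denotes
differentiation at fixed $(u,v)$.

Let $\B$ be the Banach algebra of real power series $f=\sum_nf_n$ in the
variables $(a,b,z)$, or in the variables $(r,z)$, with norm $\sum_n|f_n|$. Here
$f_n$ is homogeneous of degree $n$, and $|f_n|$ is its maximum modulus on the
complex unit $\ell^1$ ball. Let $\B^1$ be the algebra of those $f\in\B$ whose
first derivatives lie in $\B$. By Cauchy's estimate
$|\partial f_n|\le3n|f_n|$ and Euler's identity, $\sum(1+n)|f_n|$ is an equivalent
norm on $\B^1$. A subscript $0$ denotes the subspace of functions that vanish for
$a=b=0$, or for $r=0$.

For the shock we use, in the variables $(r,z)$,
\[
\C=\{f\in\B:\ r^2\nabla f\in\B\},\qquad
\W=\{w:\ w|_{r=0}=0,\ \partial_rw\in\C\}.
\]

For $\Omega_2$ we take real $a,b\ge0$ and put $r=\sqrt{a+b}$, $\xi=b/(a+b)$. Let
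$\A$ consist of the series $\sum f_n(r,z;\xi)$, where $f_n$ is a homogeneous
polynomial of degree $n$ in $(r,z)$ with coefficients continuous in
$\xi\in[0,1]$. The norm is $\sum_n\max_\xi|f_n|$. Among the functions that are
$C^1$ for $r>0$, define
\begin{align*}
\A^1&=\{f\in\A:\ r\partial_af,\ r\partial_bf,\ \partial_Af\in\A\},\\
\A^2&=\{f\in\A^1_0:\ \partial_af,\ \partial_bf,\ r^{-1}\partial_Af\in\A\}.
\end{align*}
With the evident norms these are Banach spaces, and $\C,\A,\A^1$ are Banach
algebras. Since
\begin{equation}\label{dr}
\partial_r=2r\bigl((1-\xi)\partial_a+\xi\partial_b\bigr),
\end{equation}
the traces of $f\in\A^1$ on $a=0$ and $b=0$ lie in $\B^1$ as functions of $(r,z)$.
For the same reason $f/r^2\in\A$ when $f\in\A^2$.

The next three lemmas are proved in the Appendix. All the maps in them are
bounded.

\begin{lemma}\label{tr}
{\rm (i)} For $0\le\theta<1$, the map
$f\mapsto\bigl((\partial_a-\theta\partial_b)f,\ f|_{a=0}\bigr)$ is an isomorphism
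from $\B^1_0$ onto $\B\times\B^1_0$. The same holds with $a$ and $b$ exchanged.

{\rm (ii)} The map $f\mapsto\bigl(r(9\partial_b-4\partial_a)f,\ f|_{b=0}\bigr)$ is
an isomorphism from $\A^1_0$ onto $\A\times\B^1_0$.
\end{lemma}

\begin{lemma}\label{fuchs}
{\rm (i)} We have $\B^1\subset\C$, $r^2\C\subset\B^1_0$ and
$r^{-1}\B^1_0\subset\C$. If $w\in\W$, then $w\in\B^1_0$ and $\partial_Aw\in\C$.

{\rm (ii)} The map $w\mapsto\partial_rw+2w/r$ is an isomorphism from $\W$ onto $\C$.
\end{lemma}

\begin{lemma}\label{jac}
Let $i$ be one of the variables $a,b$, and let $I_i$ denote integration in $i$
from $i=0$. Let $c,f\in\A^1$ and $\phi\in\A^2$, and write
$\{f,\phi\}_{lm}=\partial_lf\,\partial_m\phi-\partial_mf\,\partial_l\phi$. If $J$
is one of
\[
1,\qquad \partial_Af,\qquad \partial_i\phi,\qquad
\{f,\phi\}_{iA},\qquad \{f,\phi\}_{AB},
\]
then $I_i(cJ)\in\A^2$. Moreover, $I_i[f_0(\sqrt i,z)]\in\A^2$ for every
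$f_0\in\B$.
\end{lemma}

We call a finite sum of such products $cJ$ \emph{$i$-admissible}.

\subsection{Rewriting the equations}

{\bf 1. The wedge $\Omega_1$.} In the variables $(s,v,y)$ the hard system reads
$\partial_vX=\F$, $\partial_sY=2s\G$. The analytic hypersurface $v=-s\,e(s,y)$
has conormal $dv+ds$ at the origin. For this conormal the principal matrix is
triangular with unit diagonal. The Cauchy--Kovalevskaya theorem gives a unique
analytic solution equal to $W^\circ$ on the hypersurface. It satisfies
\eqref{as1}, by Step~1 of the proof of Theorem~\ref{asym}. From now on it is
regarded as known.

\medskip
{\bf 2. The unknowns.} Let $\delta$ be a small parameter, $\eps=\delta^2$ and
$y=\delta z$. We parametrize each remaining wedge by the quadrant $a,b\ge0$:
\begin{equation}\label{par}
\begin{aligned}
\Omega_2:&\quad u=\eps^2h(a,b,z), && v=4\eps^2b,\\
\Omega_3:&\quad s=\eps\bigl(\vartheta(a,z)+w(b,z)\bigr),\qquad && v=2\eps b+4\eps^2a^2,\\
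\Omega_4:&\quad s=\eps\,w(a,z), && v=\eps(2a+3b).
\end{aligned}
\end{equation}
Here $h\in\A^2$ and $w\in\W$ are unknown, and
$\vartheta(r,z)=\sqrt{h(0,r^2,z)}$. The interfaces are parametrized by $(r,z)$:
\begin{itemize}
\item $\Gamma_1$ is $(a,b)=(r^2,0)$ in $\Omega_2$;
\item $\Gamma_2$ is $(0,r^2)$ in $\Omega_2$ and $(r,0)$ in $\Omega_3$;
\item $\Gamma_3$ is $(0,r)$ in $\Omega_3$ and $(r,0)$ in $\Omega_4$;
\item $\Gamma_4$ is $(0,r)$ in $\Omega_4$.
\end{itemize}
Put $W^\flat=W^\circ$ in $\Omega_4$ and
\[
W^\flat=W^\circ-\kappa_0(v+s)\,\eu+\kappa_0(v^2-u)\,\ev\qquad\text{in }\Omega_2,\Omega_3 .
\]
In $\Omega_j$ write
\[
X=X^\flat+\eps\chi^{(j)},\qquad Y=Y^\flat+\eps^2\eta^{(j)},
\]
and treat $G,R,P,Q$ as independent unknowns. We take $\chi^{(2)}\in\A^1_0$,
$\eta^{(2)}\in\A^2$, and $\chi^{(j)},\eta^{(j)}\in\B^1_0$ for $j=3,4$. The
components belonging to $V_u,V_v,V_A,Q$ are written
$\chi_u,\eta_v,\eta_A,\eta_Q$. All the unknowns vary near the \emph{base point}
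\begin{equation}\label{base}
\chi=0,\qquad \eta=0,\qquad h=9a+4b,\qquad w=r .
\end{equation}

Near the base point $h/r^2$ is close to $9-5\xi$ in $\A$. Hence
$\sqrt h\in\A^1$, $\vartheta/r\in\B$ and $\partial_r\vartheta\in\B$ depend
analytically on $h$. Compositions with analytic functions are defined by power
series in the algebras above. In the rest of this subsection, $O(\delta)$ denotes
an analytic map of $\delta$ and the unknowns, with values in the space indicated,
that vanishes identically for $\delta=0$.

\medskip
{\bf 3. Equations in $\Omega_3$ and $\Omega_4$.} Let $D_s=\eps\partial_s$,
$D_v=\eps\partial_v$ and $D_z=\delta\partial_y$. Inverting the Jacobian matrix of
\eqref{par}, we see that these are vector fields in $(a,b,z)$ whose coefficients
lie in $\B$ and depend analytically on $(\delta,h,w)$. We have
\[
\partial_vY=\partial_vY^\flat+\eps D_v\eta,\qquad
\partial_yW=\partial_yW^\circ+(\delta D_z\chi,\ \delta^3D_z\eta).
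\]
By \eqref{defect}, the system \eqref{sys} therefore takes the form
\begin{equation}\label{e34}
D_v\chi=O(\delta),\qquad D_s\eta=2(s/\eps)H,\quad\text{where }
H=\G-\partial_uY^\flat=O(\delta),\qquad\text{in }\B .
\end{equation}
We add three boundary conditions, in $\B^1_0$:
\begin{equation}\label{b34}
\chi^{(3)}=\chi^{(2)}\ \text{on }\Gamma_2,\qquad
\chi^{(4)}=\text{metric part of }\chi^{(3)}\ \text{on }\Gamma_3,\qquad
\eta^{(4)}=0\ \text{on }\Gamma_4 .
\end{equation}

\medskip
{\bf 4. Equations on the shock.} We shall divide \eqref{RH1} by $r^2$. To make
this a bounded operation, we replace the density on the soft side by
\[
\rho^*=\rho^\circ+\int_0^{\psi}\bigl(\mathcal R-\partial_u\rho^\circ\bigr)\,du ,
\]
with the integral taken in $\Omega_4$ at fixed $(v,y)$. We replace $U$ by
$V/\sqrt{\rho^*}$, with $V$ taken from $\Omega_4$. It will turn out that
$\rho^*=\rho$. By \eqref{par}, the integral equals
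\[
\eps^2\int_0^ra\,f\bigl(a,\tfrac23(r-a),z\bigr)\,da,\qquad f=O(\delta)\text{ in }\B .
\]
The last integral lies in $r^2\B$, and by Lemma~\ref{tr}(i) it lies in $\B^1_0$.
Hence $(\rho^*-\rho^\circ)/(\eps r)^2=O(\delta)$ in $\C$.

The conormal is $\nu=du-\eps\,w\,\partial_rw\,dv-2\delta^3w\,\partial_Aw\,dy^A$.
The pressure is computed from the trace of $W$ on the hard side, and
$p/\eps\in\B^1_0$. By \eqref{rho0} and Lemma~\ref{fuchs}(i), the following
identities hold in $\C$, with a constant linear form $\Lambda$:
\begin{gather*}
\frac p{\eps r}=\alpha_0\kappa_0\Bigl(2+\frac{w+\Lambda\chi^{(3)}}r\Bigr)+O(\delta),\qquad
\frac{|\nu|^2}{\eps r}=\frac2{N_0}\,\frac wr\,\partial_rw+O(\delta),\\
\frac{1-\rho^*}{(\eps r)^2}=\lambda_0\Bigl(4-\frac{w^2}{r^2}\Bigr)+O(\delta),\qquad
U(\nu)=\alpha_0+O(\delta).
\end{gather*}
Thus \eqref{RH1} becomes the Briot--Bouquet equation
\begin{equation}\label{BB}
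\Bigl(2+\frac{w+\Lambda\chi^{(3)}}r\Bigr)\frac wr\,\partial_rw
=4-\frac{w^2}{r^2}+O(\delta)\qquad\text{in }\C .
\end{equation}

Next, $m-1\in\eps^3\B^1_0$, $\mu\nu_v\in\eps^2r^2\C$ and
$\mu\nu_A\in\delta\eps^2r^2\C$. The last two contain derivatives of $w$, but they
lie in $\B^1_0$ by Lemma~\ref{fuchs}(i). So \eqref{RH2} and the continuity of $Q$
become the following equations in $\B^1_0$ on $\Gamma_3$:
\begin{equation}\label{b3}
\begin{gathered}
\eta^{(3)}_Q=\eta^{(4)}_Q,\qquad \eta^{(3)}_A=\eta^{(4)}_A+O(\delta),\\
\eta^{(3)}_v=\eta^{(4)}_v+\kappa_0\bigl(2r+w+\Lambda\chi^{(3)}\bigr)w\,\partial_rw
-\kappa_0(4r^2-w^2)+O(\delta).
\end{gathered}
\end{equation}

\medskip
{\bf 5. Equations in $\Omega_2$.} Here we drop the superscript $(2)$. The chain
rule gives
\[
\partial_uf=\frac{\partial_af}{\eps^2\,\partial_ah},\qquad
\partial_vf=\frac1{4\eps^2}\Bigl(\partial_b-\frac{\partial_bh}{\partial_ah}\partial_a\Bigr)f,\qquad
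\partial_{y^A}f=-\frac{\{f,h\}_{aA}}{\delta\,\partial_ah}.
\]
For $f\in\A^1$ we have $\{f,h\}_{aA}\in\A$. By \eqref{as1}, the solution in
$\Omega_1$, evaluated at $s=3\eps r$, $v=0$, provides data
$\chi^{\rm in}=O(\delta)$ in $\B^1_0$. Since $V_A-U^\circ_A=O(s^3)$ there, it
also provides data $\eta^{\rm in}_A(a,z)=O(\delta)$ in $\A^2$.

\emph{Flow lines.} We require that $h=9a$ on $\Gamma_1$ and that $a$ be constant
along the flow. The second condition says that the vector $V$ is proportional to
$\partial_b+4\delta^3(V^B/V^v)\partial_B$. Together they read
\begin{equation}\label{eh}
h=9a+I_b\bigl[\,4V^u/V^v-4\delta^3(V^B/V^v)\partial_Bh\,\bigr]
=9a+4b+O(\delta)\qquad\text{in }\A^2 .
\end{equation}

\emph{The components $V_A$.} In place of \eqref{hA} we impose
$dV(V,\partial_A)=0$, where
$\partial_A=\delta(\partial_{y^A}+\delta^3\partial_Ah\,\partial_u)$. For small
$\delta\ne0$ this gives an equivalent system. Indeed, by \eqref{huv} and
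$V^\mu(i_VdV)_\mu=0$, the $u$-component of $i_VdV$ is a linear combination of its
$y^A$-components with bounded coefficients.

The form $V^\flat-U^\circ=-\kappa_0\,d(uv+\frac23u^{3/2}-\frac13v^3)$ is exact, so
\[
dV=dU^\circ+\delta^5\,d\bigl(\eta_A\,dz^A+\delta\chi_u\,dh+4\delta^3\eta_v\,db\bigr).
\]
Given \eqref{eh}, the equation $dV(V,\partial_A)=0$ is therefore
\begin{align*}
\partial_b\eta_A={}&-\delta\{\chi_u,h\}_{bA}+4\delta^3\partial_A\eta_v
-4\delta^3\frac{V^B}{V^v}\bigl(\partial_B\eta_A-\partial_A\eta_B+\delta\{\chi_u,h\}_{BA}\bigr)\\
&-\frac4{V^v}\,dU^\circ\bigl(V,\ \partial_{y^A}+\delta^3\partial_Ah\,\partial_u\bigr).
\end{align*}
The right side is $b$-admissible. Its coefficients vanish for $\delta=0$, since
$i_{U^\circ}dU^\circ=0$. We integrate from $\Gamma_1$ with data
$\eta^{\rm in}_A$. By Lemma~\ref{jac} the result has the form
\begin{equation}\label{eA}
\eta_A=O(\delta)\qquad\text{in }\A^2 .
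\end{equation}

\emph{The components $X$.} The equation $\partial_vX=\F$ and its data become
\begin{equation}\label{eX}
r\Bigl(\partial_b-\frac{\partial_bh}{\partial_ah}\partial_a\Bigr)\chi
=4\eps r\,(\F-\partial_vX^\flat)=O(\delta)\ \text{ in }\A,\qquad
\chi|_{b=0}=\chi^{\rm in}.
\end{equation}

\emph{The components $Q$ and $V_v$.} Their data on $\Gamma_2$ come from
$\Omega_3$. In place of the trace of $\eta^{(3)}$ we use
\[
\eta^*(b,z)=I_b\Bigl[\Bigl(\frac\vartheta r\,\partial_r\vartheta\,H
+4\eps D_v\eta^{(3)}\Bigr)\Big|_{\Gamma_2,\ r=\sqrt b}\Bigr].
\]
By Lemma~\ref{jac}, $\eta^*=O(\delta)$ in $\A^2$. On $\Gamma_2$ we have
$\partial_r=\partial_r\vartheta\,D_s+8\eps rD_v$, so $\eta^*$ equals the trace
whenever \eqref{e34} holds.

Multiply $\partial_uQ=F$ and the second equation of \eqref{huv} by $\partial_ah$.
Since $F$ and $K$ are affine in $\partial_yW$, this expresses $\partial_a\eta_Q$
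and $\partial_a\eta_v$ as combinations of $\partial_a\eta_A$, $\partial_ah$,
$\{\chi,h\}_{aA}$ and $\{\eta,h\}_{aA}$ with coefficients in $\A^1$. These
expressions are $a$-admissible. By \eqref{defect}, only the coefficients $c^A$ of
$\partial_a\eta_A$ survive at $\delta=0$. Integrating from $\Gamma_2$ with data
$\eta^*$ gives
\begin{equation}\label{eY}
\eta_Q=O(\delta),\qquad \eta_v=c^A(o)\,I_a\partial_a\eta_A+O(\delta)\qquad\text{in }\A^2 .
\end{equation}

\subsection{Solving the system}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf 1.} Equations \eqref{e34}--\eqref{eY} form an analytic equation between
Banach spaces. For $\delta=0$ it is solved by the base point \eqref{base}. There
$\vartheta=2r$, and
\[
D_s=\tfrac12\partial_a,\quad D_v=\tfrac12\partial_b-\tfrac14\partial_a\ \text{ in }\Omega_3,
\qquad
D_s=\partial_a-\tfrac23\partial_b,\quad D_v=\tfrac13\partial_b\ \text{ in }\Omega_4 .
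\]
Since $\chi=\eta=0$, the variations of these fields, and of the field in
\eqref{eX}, do not enter the linearization. The linearization is therefore block
triangular when the unknowns are taken in the following order.
\begin{center}
\begin{tabular}{lll}
Unknowns & Equations & Diagonal block\\ \hline
$h,\ \eta^{(2)}_A$ & \eqref{eh}, \eqref{eA} & identity\\
$\eta^{(2)}_Q,\ \eta^{(2)}_v$ & \eqref{eY} & identity\\
$\chi^{(2)}$ & \eqref{eX} & Lemma \ref{tr}(ii)\\
$\chi^{(3)}$, then $\chi^{(4)}$, then $\eta^{(4)}$ & \eqref{e34}, \eqref{b34} & Lemma \ref{tr}(i)\\
$w$ & \eqref{BB} & $3(\partial_r+2/r)$, Lemma \ref{fuchs}(ii)\\
$\eta^{(3)}$ & \eqref{e34}, \eqref{b3} & Lemma \ref{tr}(i)
\end{tabular}
\end{center}
Each diagonal block is an isomorphism. By the implicit function theorem there is
a neighborhood of the base point that contains exactly one solution for each
small $\delta$. This solution tends to the base point as $\delta\to0$.

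Fix a small $\delta>0$. Then $\partial_ah>0$, and the last two maps in
\eqref{par} are local analytic diffeomorphisms $(a,b,z)\mapsto(s,v,y)$. We
obtain wedges and a function $W$ that solves the hard and soft systems in them.
It has the form required in (R2)--(R4), with $q=9\eps^2a$, and it equals
$W^\circ$ on $S$.

{\bf 2.} We check the matching conditions that were not imposed. On $\Gamma_4$ we
have $Y=Y^\circ$, and the equations for $X$ are tangential to $\Gamma_4$. So
\eqref{uniq}, with $t=v$, gives $X=X^\circ$. On $\Gamma_1$ only $Q$ and $V_v$
might jump. The equation $\partial_uQ=F$ and the second equation of \eqref{huv}
are tangential to $\Gamma_1$ and hold on both sides. Multiply them by $2s$ and
subtract. Then \eqref{uniq}, with $t=s$, shows that the jumps vanish.

On $\Gamma_2$ only $V_A$ might jump, so $j=V^{(3)}-V^{(2)}=j_A\,dy^A$. The vector
$V^{(2)}$ is tangent to $\Gamma_2$. Subtracting the equations $i_VdV=0$ on the
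two sides, we get
\[
dj(V^{(2)},Z)=-\,dV^{(3)}(j,Z)\qquad\text{for all }Z\text{ tangent to }\Gamma_2 .
\]
The components of $dV^{(3)}$ are analytic in $(s,v,y)$, because $\partial_uV_v$
and $\partial_uV_A$ are given by \eqref{sys}. In the coordinates $(u,y)$ on
$\Gamma_2$, the identity expresses $V^u\partial_uj_A$ linearly in terms of $j$
and its $y$-derivatives. After multiplication by $2s/V^u$, \eqref{uniq} gives
$j=0$.

{\bf 3.} Extend $W$ by $W^\circ$ to $\Omega_0$. The functions $G,R,P,Q$ are now
continuous near $o$, so \eqref{met} holds in distributions. Hence
\[
\partial_v(\partial_uG-P)=0,\qquad \partial_v(\partial_yG-R)=0 .
\]
Both differences vanish in $\Omega_0$, and therefore near $o$. Consequently
\eqref{rhoeq} holds in $\Omega_4$. Since $\rho=\rho^\circ$ on $\Gamma_4$, it
follows that $\rho^*=\rho$. Thus \eqref{BB} and \eqref{b3} give the true
conditions \eqref{RH1}--\eqref{RH2}, and Lemma~\ref{jump} gives \eqref{RH}. We
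have constructed a regular solution. Theorem~\ref{weak} supplies its other
properties.

{\bf 4.} It remains to prove uniqueness. Any regular solution agrees in
$\Omega_1$ with the Cauchy--Kovalevskaya solution. For small $\delta$, formulas
\eqref{par} with $q=9\eps^2a$ turn it into a solution of
\eqref{e34}--\eqref{eY}. By Theorem~\ref{asym},
\[
X-X^\flat=O(\sigma^2+\sigma|y|),\qquad Y-Y^\flat=O(\sigma^3+\sigma^2|y|).
\]
Likewise $u-q-v=O(\sigma^3+\sigma^2|y|)$ in $\Omega_2$, and
$\sqrt\psi-v/2=O(v^2+v|y|)$. By (R2)--(R4) all these quantities are convergent
series. After rescaling they converge on a ball of radius $2$, with size at most
a constant times $\delta$; in $\Omega_2$ this holds with values in $C^1([0,1])$.
Moreover $\chi^{(2)}$ is divisible by $r$, and $\eta^{(2)}$ and $h$ by $r^2$. By
Cauchy's estimates the rescaled solution tends to the base point in our spaces as
$\delta\to0$. For small $\delta$ it is therefore the solution of Step~1.
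\end{proof}

\begin{corollary}
Suppose that a spacelike piece of $\{\rho^\circ=1\}$ is bounded by a compact
surface $S$, all of whose points satisfy {\bf (A1)--(A2)}. Then the continuation
of Theorem~\ref{main} exists in a neighborhood of the whole of $S$.
\end{corollary}

\begin{proof}
Choose the functions $u,v$, and the map $y$ with values in $S$, on a neighborhood
of $S$. A regular solution near one point of $S$ is also regular near the
neighboring points of $S$. By uniqueness, the local solutions have the same germ
at each point of $S$ where they overlap. Since $S$ is compact, they define one
solution on a neighborhood of $S$.
\end{proof}

\appendix
\section{Proofs of the linear estimates}

We repeatedly use
\begin{equation}\label{gain}
t\int_0^1(1-\tau t)^n\,d\tau\le\frac1{n+1}\qquad(0\le t\le1).
\end{equation}
For $\phi\in\A$ and $l\in\{0,1\}$, consider an integral
\begin{equation}\label{T}
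\Phi(r,z;\xi)=r\int_{\tau_0(\xi)}^1\tau^l\,\phi(\tau r,z;\xi_\tau)\,d\tau .
\end{equation}
Here $\tau_0\in[0,1]$ is continuous in $\xi$, and $\xi_\tau\in[0,1]$ is continuous
in $(\xi,\tau)$ for $\tau>\tau_0$. On the unit ball, $(\tau r,z)$ has norm at most
$1-(1-\tau)|r|$. So \eqref{gain} gives
$\max_\xi|\Phi_{n+1}|\le\max_\xi|\phi_n|/(n+1)$. By Cauchy's estimate,
\begin{equation}\label{Tb}
\Phi,\ \partial_r\Phi,\ \partial_A\Phi\in\A,\quad
\text{with norms at most }3\|\phi\|_\A .
\end{equation}
In the same way, integration in $r$ maps $\B$ into $\B^1_0$.

\begin{proof}[Proof of Lemma \ref{tr}]
(i) The solution with source $\phi$ and data $f_0$ is
\[
f=f_0(b+\theta a,z)+a\int_0^1\phi(a-\tau a,\ b+\tau\theta a,\ z)\,d\tau .
\]
On the unit ball the argument of $f_0$ has norm at most $1$, and that of $\phi$
has norm at most $1-\tau(1-\theta)|a|$. By \eqref{gain}, the part of degree $n+1$
of the second term is bounded by $|\phi_n|/((1-\theta)(n+1))$. Hence
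$f\in\B^1_0$.

(ii) Along the lines $9a+4b=$ const we have
$r(9\partial_b-4\partial_a)=\frac52\,d/dr$. So $f=f_0(\tau_0r,z)+\frac25\Phi$,
where $\Phi$ is given by \eqref{T} with $l=0$ and
\[
\tau_0^2=1-\tfrac59\xi=\tau^2\bigl(1-\tfrac59\xi_\tau\bigr).
\]
By \eqref{Tb}, $f$, $\partial_rf$ and $\partial_Af$ lie in $\A$. By \eqref{dr},
$r\partial_a$ and $r\partial_b$ are combinations of $\partial_r$ and
$r(9\partial_b-4\partial_a)$ with coefficients smooth in $\xi$, because
$9(1-\xi)+4\xi>0$. Hence $f\in\A^1_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fuchs}]
(i) The first two inclusions follow from the definitions. If $f\in\B^1_0$, then
$f/r=\int_0^1\partial_rf(\tau r,z)\,d\tau\in\B$ and
$r^2\nabla(f/r)=r\nabla f-f\nabla r\in\B$. If $w\in\W$, then $w\in\B^1_0$ by
integration in $r$. Also $r^2\partial_Aw$ is the integral of
$2r\partial_Aw+r^2\partial_A\partial_rw\in\B$. So it lies in $\B^1$, and
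$\partial_Aw\in\C$.

(ii) The operator multiplies $r^n$ by $(n+2)/r$, so it is injective. For
$\phi\in\C$, the solution is $w=r\int_0^1\tau^2\phi(\tau r,z)\,d\tau$. Then
$w/r\in\B$, and the equation gives $\partial_rw\in\B$. Hence $w\in\B^1_0$, and
$w/r\in\C$ by (i). Using the equation again, $\partial_rw\in\C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{jac}]
Let $j$ be the other one of the variables $a,b$. At fixed $j$ we have
$di=2r\,dr$. So for $\omega\in\A$, both $\frac12I_i(r^{-1}\omega)$ and
$\frac12r^{-1}I_i\omega$ have the form \eqref{T}, with $\tau_0=\sqrt j/r$. By
\eqref{Tb},
\begin{equation}\label{Ib}
I_i(r^{-1}\omega),\quad \partial_AI_i(r^{-1}\omega),\quad
r^{-1}\partial_AI_i\omega\quad\text{belong to }\A .
\end{equation}
The function $f_0(\sqrt i,z)$ lies in $\A$ and does not depend on $j$. This
proves the last assertion.

Each $J$ in the list lies in $\A$. For example,
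$\partial_if\,\partial_A\phi=(r\partial_if)(r^{-1}\partial_A\phi)$. By \eqref{Ib}
it remains only to show that $\partial_jI_i(cJ)\in\A$. We use the identities
\begin{align*}
\partial_j(c\,\partial_lf)&=\partial_l(c\,\partial_jf)+\{c,f\}_{jl},\\
\partial_j\bigl(c\{f,\phi\}_{lm}\bigr)&=\partial_l\bigl(c\{f,\phi\}_{jm}\bigr)
-\partial_m\bigl(c\{f,\phi\}_{jl}\bigr)+\det\frac{\partial(c,f,\phi)}{\partial(j,l,m)},
\end{align*}
and the first one also with $\phi$ in place of $f$. The functions
$\partial_j\phi$ and $\{f,\phi\}_{jA}$ lie in $\A$. The functions
\[
\partial_jc,\quad \partial_jf,\quad \{c,f\}_{jA},\quad \{c,\phi\}_{ji},\quad
\{f,\phi\}_{ji}
\]
lie in $r^{-1}\A$. So do the determinants: when both $c$ and $f$ are
differentiated in $a$ or $b$, the third factor is $\partial_A\phi\in r\A$. In
every case, therefore,
\[
\partial_j(cJ)=r^{-1}\omega_0+\sum_{A=1,2}\partial_A(r^{-1}\omega_A)+\partial_i\omega_3,
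\qquad \omega_0,\dots,\omega_3\in\A .
\]
Integrating in $i$,
\[
\partial_jI_i(cJ)=I_i(r^{-1}\omega_0)+\sum_{A=1,2}\partial_AI_i(r^{-1}\omega_A)
+\omega_3-\omega_3|_{i=0}.
\]
The $\omega$'s contain only first derivatives of $c,f,\phi$. By local
approximation in $C^1$, this formula therefore extends from smooth functions to
ours, as an identity of distributions on $j>0$. Its right side lies in $\A$ by
\eqref{Ib}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCH} A.~Bressan, G.~Chen and S.~Huang, The initial stages of a generic
singularity for a 2D pressureless gas, {\it Commun. Math. Phys.} {\bf 406} (2025).

\bibitem{BDSV} T.~Buckmaster, T.~Drivas, S.~Shkoller and V.~Vicol, Simultaneous
development of shocks and cusps for 2D Euler with azimuthal symmetry from smooth
data, {\it Ann. PDE} {\bf 8} (2022).

\bibitem{CEH} G.~Chen, F.~El-Katri and S.~Huang, Development of singular surfaces
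and formation of generic singularities in 3D pressureless flows, arXiv preprint,
October 2026.

\bibitem{C1} D.~Christodoulou, Self-gravitating relativistic fluids: a two-phase
model, {\it Arch. Rational Mech. Anal.} {\bf 130} (1995), 343--400.

\bibitem{C2} D.~Christodoulou, Self-gravitating relativistic fluids: the
continuation and termination of a free phase boundary, {\it Arch. Rational Mech.
Anal.} {\bf 133} (1996), 333--398.

\bibitem{C3} D.~Christodoulou, Self-gravitating relativistic fluids: the formation
of a free phase boundary in the phase transition from soft to hard, {\it Arch.
Rational Mech. Anal.} {\bf 134} (1996), 97--154.

\bibitem{C4} D.~Christodoulou, {\it The Formation of Black Holes in General
Relativity}, EMS, Z\"urich, 2009.

\bibitem{C5} D.~Christodoulou, {\it The Shock Development Problem}, EMS, Z\"urich,
2019.

\bibitem{CL1} D.~Christodoulou and A.~Lisibach, Self-gravitating relativistic
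fluids: the formation of a free phase boundary in the phase transition from hard
to soft, {\it Arch. Rational Mech. Anal.} {\bf 222} (2016); arXiv:1411.4888.

\bibitem{CL2} D.~Christodoulou and A.~Lisibach, Shock development in spherical
symmetry, {\it Ann. PDE} {\bf 2} (2016).

\bibitem{GKL} L.~G{\aa}rding, T.~Kotake and J.~Leray, Uniformisation et
d\'eveloppement asymptotique de la solution du probl\`eme de Cauchy lin\'eaire,
\`a donn\'ees holomorphes, {\it Bull. Soc. Math. France} {\bf 92} (1964), 263--361.

\bibitem{H} E.~Harabetian, A convergent series expansion for hyperbolic systems of
conservation laws, {\it Trans. Amer. Math. Soc.} {\bf 294} (1986), 383--424.

\bibitem{MS} S.~Miao and S.~Shahshahani, Well-posedness for the free boundary hard
phase model in general relativity, {\it Adv. Math.} {\bf 443} (2024).

\bibitem{MSW} S.~Miao, S.~Shahshahani and S.~Wu, Well-posedness of the free
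boundary hard phase fluids in Minkowski background and its Newtonian limit,
{\it Camb. J. Math.} {\bf 9} (2021); arXiv:2003.02987.

\bibitem{Sachs} R.~K.~Sachs, On the characteristic initial value problem in
gravitational theory, {\it J. Math. Phys.} {\bf 3} (1962), 908--914.

\bibitem{Smith} M.~Smith, Shell crossing and the dynamical formation of thin shells
in the collapse of self-gravitating relativistic dust, arXiv:2611.22970.

\bibitem{Yin} H.~Yin, Formation and construction of a shock wave for 3-D
compressible Euler equations with the spherical initial data, {\it Nagoya Math. J.}
{\bf 175} (2004), 125--164.

\end{thebibliography}
\end{document}
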